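# Gaussian vectors with the same maximum: identifiability and max-weighted paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a Gaussian vector can be recovered, up to the order of its components, from the distribution of its maximum is a question that dates from the 1970s. We show that it cannot: in every dimension $d\ge7$ there are two positive definite correlation matrices, not related by a permutation, whose maxima have the same distribution. For $d\ge14$ this persists when the index of the largest component is also observed. The construction can be viewed as a max-linear network in which a hidden confounder affects the maximum only along a max-weighted path. We then give a finite necessary and sufficient condition for two Gaussian maxima to have the same distribution. It shows that the maximum always determines the dimension, the determinant of the covariance matrix and the set of marginal distributions. For almost every covariance matrix, in every dimension and for arbitrary means, the maximum determines all the parameters.

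*Keywords:* competing risks; Gaussian maximum; hidden node; identifiability; iterated integral; max-weighted path

## 1. Introduction and motivation

Many experiments reveal only the largest or smallest of several random quantities. A series system fails with its first component, the quantity traded in a market out of equilibrium is the smaller of supply and demand (Anderson and Ghurye, 1977), and a worker in the Roy model earns the highest of several potential wages (Heckman and Honoré, 1990). Without distributional assumptions the joint law cannot be recovered, even if one knows which quantity was observed (Tsiatis, 1975). The classical remedy is to assume joint normality, possibly on a logarithmic scale.

For two variables this remedy works. Nádas (1971) treats the case in which the index is observed, and Basu and Ghosh (1978) and Gilliland and Hannan (1980) the case in which it is not. Trivariate vectors are studied under various restrictions by Basu and Ghosh (1978), Elnaggar and Mukherjea (1999), Davis and Mukherjea (2007) and Bi and Mukherjea (2010). In arbitrary dimension, Anderson and Ghurye (1977) prove identifiability for independent components, and Dai and Mukherjea (2001) for centred vectors with a common correlation.

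A separate literature concerns maxima that propagate through a directed acyclic graph. Gissibl and Klüppelberg (2018) show that such models are governed by their max-weighted paths. Krali, Davison and Klüppelberg (2023) use these paths to decide when a hidden confounder can be ignored. A similar effect appears in our construction for the Gaussian problem, which they do not consider.

### 1.1. Problem statement

The work on Gaussian vectors cited above addresses special cases of the following question.

> Does the distribution of the maximum of a non-singular Gaussian vector determine its mean and covariance matrix, up to a permutation of the components?

Changing signs gives the same question for the minimum. To our knowledge it has remained open for general covariance matrices, with neither a counterexample nor a proof of generic identifiability in arbitrary dimension.

Theorem 2.2 shows that the answer is negative, and Theorem 2.4 that observing the index does not restore identifiability. Theorem 3.6 and Corollary 3.7 show that the answer is positive outside an explicit null set.

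### 1.2. Terminology

Throughout, a *Gaussian vector* $\boldsymbol X\sim N(\mu,\Sigma)$ has positive definite covariance matrix and components indexed by $V=\{1,\dots,d\}$. For $S\subseteq V$ we write $\boldsymbol X_S$, $\mu_S$ and $\Sigma_S$ for the corresponding subvectors and submatrix. Standard deviations and correlations are denoted by $\sigma_i$ and $\rho_{ij}$, the standard normal density by $\varphi$, and a vector of ones by $\mathbf 1$.

We write $a\vee b=\max(a,b)$ and $M(\boldsymbol X)=\bigvee_{i\in V}X_i$, and let $J(\boldsymbol X)$ be the almost surely unique index at which the maximum is attained.

A Gaussian vector is *standardised* if all its margins are $N(0,1)$. Two Gaussian vectors are *equivalent* if they have the same law after a permutation of the components of one of them. We call $\boldsymbol X$ *identifiable* if every Gaussian vector $\boldsymbol X^*$, of any dimension, with $M(\boldsymbol X^*)\overset{d}{=}M(\boldsymbol X)$ is equivalent to $\boldsymbol X$. Quantities belonging to $\boldsymbol X^*$ carry an asterisk.

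### 1.3. A motivating example

On the logarithmic scale, each non-source node of a max-linear network is the maximum of its parents, each shifted by an edge weight. The weight of a path is the sum of its edge weights, and a path is *max-weighted* if no path with the same endpoints is heavier.

Consider hidden nodes $0,1,2$ with variables $H_0,H_1,H_2$, and edges

$$0\to a,\qquad 1\to a,\qquad 1\to b,\qquad 2\to b,\qquad a\xrightarrow{\,w_1\,}s,\qquad b\xrightarrow{\,w_2\,}s,$$

of which the first four have weight zero. Node 1 is a confounder of $a$ and $b$. The variable at the sink $s$ is

$$\{(H_0\vee H_1)+w_1\}\vee\{(H_1\vee H_2)+w_2\}=(H_0+w_1)\vee\{H_1+(w_1\vee w_2)\}\vee(H_2+w_2).\tag{1.1}$$

If $w_1\ge w_2$, the path $1\to a\to s$ is max-weighted, so the edge $1\to b$ has no effect on the sink and node 1 can be absorbed into $a$. This resembles the mechanism of Example 2.1 and Theorem 2.2 of Krali, Davison and Klüppelberg (2023). If $w_2\ge w_1$, node 1 is absorbed into $b$ instead.

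In either case two of the three coefficients $(w_1,w_1\vee w_2,w_2)$ coincide. Exchanging $w_1$ and $w_2$ reflects the network, but it only rotates these coefficients cyclically. If the hidden variables are invariant under rotation but not under reflection, the exchange can therefore alter the model without altering the law at the sink. Making the weights Gaussian turns this observation into a counterexample.

### 1.4. Organisation

Section 2 constructs the counterexamples. Section 3 characterises the Gaussian vectors that share a maximum and deduces the positive results. Section 4 says what remains open. The longer proofs are given in Appendices A and B.

## 2. Constructing Gaussian vectors with the same maximum

### 2.1. A network with a hidden confounder

A trivariate Gaussian law that is invariant under rotation is exchangeable, so further variables are needed to destroy the reflection symmetry. A rotation of order three without a reflection plays a similar role in the construction of pseudo-similar vertices of graphs, which goes back to Harary and Palmer (1966).

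Let $U_i,Z_i$, with indices $i$ taken modulo 3, be six independent standard normal variables, and put

$$R_i=2U_i+U_{i+1}+\sqrt2\,Z_i .$$

For real $w_1,w_2,w_3$ define

$$\boldsymbol Y(w_1,w_2,w_3)=\big(2U_0+2w_1,\ 2U_1+2w_1,\ 2U_1+2w_2,\ 2U_2+2w_2,\ R_0+w_3,\ R_1+w_3,\ R_2+w_3\big).\tag{2.1}$$

The first four components correspond to the four paths from the hidden nodes to the sink in (1.1).

**Lemma 2.1.** *For all real $w_1,w_2,w_3$,*

$$M\{\boldsymbol Y(w_1,w_2,w_3)\}\overset{d}{=}M\{\boldsymbol Y(w_2,w_1,w_3)\}.$$

*Proof.* We may assume that $w_1\ge w_2$. Put $R=R_0\vee R_1\vee R_2$. Retaining only the max-weighted path from $U_1$ gives

$$\begin{aligned}
M\{\boldsymbol Y(w_1,w_2,w_3)\}&=\{2(U_0\vee U_1)+2w_1\}\vee(2U_2+2w_2)\vee(R+w_3),\\
M\{\boldsymbol Y(w_2,w_1,w_3)\}&=\{2(U_1\vee U_2)+2w_1\}\vee(2U_0+2w_2)\vee(R+w_3).
\end{aligned}$$

The substitution $(U_i,Z_i)\mapsto(U_{i+1},Z_{i+1})$ preserves the joint law, leaves $R$ unchanged, and turns the first expression into the second. ∎

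### 2.2. The maximum alone

**Theorem 2.2.** *For every $d\ge7$ there are two standardised Gaussian vectors of dimension $d$ that are not equivalent and whose maxima have the same distribution.*

*Proof.* Let $W_1,W_2$ be independent standard normal variables, independent of all the $U_i$ and $Z_i$, and set

$$\boldsymbol X=\boldsymbol Y(W_1,W_2,W_1),\qquad \boldsymbol X^*=\boldsymbol Y(W_1,W_2,W_2).$$

Applying Lemma 2.1 conditionally on $(W_1,W_2)$, and then using the exchangeability of this pair, we obtain

$$M(\boldsymbol X)\overset{d}{=}M\{\boldsymbol Y(W_2,W_1,W_1)\}\overset{d}{=}M\{\boldsymbol Y(W_1,W_2,W_2)\}=M(\boldsymbol X^*).$$

Both vectors are centred, with covariance matrices

$$\Sigma=\begin{pmatrix}
8&4&0&0&6&2&4\\
4&8&4&0&4&6&2\\
0&4&8&4&2&4&0\\
0&0&4&8&0&2&4\\
6&4&2&0&8&3&3\\
2&6&4&2&3&8&3\\
4&2&0&4&3&3&8
\end{pmatrix},\qquad
\Sigma^*=\begin{pmatrix}
8&4&0&0&4&0&2\\
4&8&4&0&2&4&0\\
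0&4&8&4&4&6&2\\
0&0&4&8&2&4&6\\
4&2&4&2&8&3&3\\
0&4&6&4&3&8&3\\
2&0&2&6&3&3&8
\end{pmatrix}.$$

To see that these are positive definite, suppose that a linear combination of the components of either vector vanishes. Each $Z_i$ occurs in only one component, so the last three coefficients are zero. The variables $U_0$ and $U_2$ then force the first and fourth coefficients to be zero, and $W_1$ and $W_2$ do the same for the second and third.

Each matrix has exactly one row with three zeros and exactly one row with none. These are rows 4 and 6 of $\Sigma$, and rows 1 and 5 of $\Sigma^*$. Equivalence would thus require $\Sigma_{46}=\Sigma^*_{15}$, whereas $\Sigma_{46}=2$ and $\Sigma^*_{15}=4$. Dividing both vectors by $\sqrt8$ proves the result for $d=7$.

For $d>7$, append $d-7$ independent standard normal variables to each vector. The maxima still agree in law. The new components are precisely those uncorrelated with all the others, so an equivalence of the extended vectors would restrict to one of the original vectors. ∎

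**Remark 2.3.** Concatenate $r$ independent blocks, the $k$-th distributed as either $k\boldsymbol X$ or $k\boldsymbol X^*$. The variances distinguish the blocks, so this gives $2^r$ pairwise inequivalent centred Gaussian vectors of dimension $7r$ whose maxima all have the same law.

### 2.3. The maximum and its index

In competing risks the cause of failure is usually recorded, so the observation is the pair $(J,M)$.

For $d=4$ this pair already fails to determine the labelled parameters, for a simple reason. If a standardised vector consists of two independent pairs with the same non-zero correlation, then by symmetry $J$ is uniform and independent of $M$, however the indices are paired. The three pairings give equivalent vectors, however. The next result shows that the loss of information can go beyond labels.

**Theorem 2.4.** *For every $d\ge14$ there are standardised Gaussian vectors $\boldsymbol X,\boldsymbol X^*$ of dimension $d$ that are not equivalent and satisfy*

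$$\big(J(\boldsymbol X),M(\boldsymbol X)\big)\overset{d}{=}\big(J(\boldsymbol X^*),M(\boldsymbol X^*)\big).$$

The proof, given in Appendix A, couples two copies of (2.1) through their weights.

## 3. What the maximum determines

We now show that such examples require coincidences among the parameters. The main tool is an expansion of the distribution function of the maximum in iterated integrals, in the sense of Chen (1977).

### 3.1. A finite criterion

Let $\boldsymbol X\sim N(\mu,\Sigma)$. For non-empty $S\subseteq V$ define a quadratic polynomial and its leading coefficient by

$$Q_S(t)=(t\mathbf 1-\mu_S)^\top\Sigma_S^{-1}(t\mathbf 1-\mu_S),\qquad q_S=\mathbf 1^\top\Sigma_S^{-1}\mathbf 1>0 .$$

For $j\notin S$, let $\sigma_{j|S}$ be the conditional standard deviation of $X_j$ given $\boldsymbol X_S$, and put

$$\ell_{j|S}(t)=\frac{t-\mathbb E(X_j\mid \boldsymbol X_S=t\mathbf 1)}{\sigma_{j|S}} .$$

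This function is affine in $t$, and its slope $b_{j|S}$ may be positive, negative or zero. For $S=\emptyset$ we obtain $\ell_j(t)=(t-\mu_j)/\sigma_j$, with slope $b_j=1/\sigma_j>0$.

For an ordering $\pi=(\pi_1,\dots,\pi_k)$ of $S$, write $\ell_{\pi,r}=\ell_{\pi_r|\{\pi_1,\dots,\pi_{r-1}\}}$ and let $b_{\pi,r}$ be its slope. Factorising the density of $\boldsymbol X_S$ into successive conditional densities gives

$$Q_S=\sum_{r=1}^k\ell_{\pi,r}^2,\qquad q_S=\sum_{r=1}^k b_{\pi,r}^2 .\tag{3.1}$$

**Definition 3.1.** A *letter* is an affine function with positive slope, and a *word* is a finite sequence of letters. Let $\mathcal W$ be the real vector space that has the words as a basis.

(i) For a letter $\ell$ with slope $b$, put $u_\ell(t)=b\,\varphi\{\ell(t)\}$. Starting from the empty word, define

$$I_\emptyset=1,\qquad I_{\ell w}(t)=\int_0^t u_\ell(s)\,I_w(s)\,\mathrm ds,$$

and extend $w\mapsto I_w$ linearly to $\mathcal W$.

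(ii) For an ordering $\pi$ of $S$, let $\varepsilon(\pi)=\prod_r\operatorname{sign}(b_{\pi,r})$. If $\varepsilon(\pi)\neq0$, let $w(\pi)$ be the word whose $r$-th letter is $\operatorname{sign}(b_{\pi,r})\,\ell_{\pi,r}$. Put

$$\Theta_S=\sum_{\pi}\varepsilon(\pi)\,w(\pi)\in\mathcal W,$$

where the sum is over the orderings of $S$ with $\varepsilon(\pi)\ne0$, and let $\Theta_\emptyset$ be the empty word.

(iii) Let $\gamma_S=\mathbb P(X_j\le0\text{ for all }j\notin S\mid \boldsymbol X_S=\boldsymbol 0)$, so that $\gamma_S>0$ and $\gamma_V=1$. Put

$$\Psi=\sum_{S\subseteq V}\gamma_S\,\Theta_S\in\mathcal W .$$

**Lemma 3.2.** *The functions $I_w$, with $w$ ranging over all words, are linearly independent over $\mathbb R$.*

**Theorem 3.3.** *Every Gaussian vector satisfies $\mathbb P\{M(\boldsymbol X)\le t\}=I_\Psi(t)$ for all $t\in\mathbb R$. Two Gaussian vectors, of any dimensions, have maxima with the same distribution if and only if $\Psi=\Psi^*$.*

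Both results are proved in Appendix B.

### 3.2. Dimension, determinant and margins

Words can cancel in $\Psi$ because they carry signs. The next identity limits this cancellation. For a word $w$ whose letters have slopes $b_1,\dots,b_k$, put

$$\Lambda(w)=\prod_{r=1}^k\frac{b_r}{b_1^2+\cdots+b_r^2},$$

with $\Lambda(\emptyset)=1$, and extend $\Lambda$ linearly to $\mathcal W$.

**Lemma 3.4.** *For every $S\subseteq V$ we have $\Lambda(\Theta_S)=(\det\Sigma_S)^{1/2}$, where $\det\Sigma_\emptyset=1$.*

*Proof.* We use induction on $|S|$, the case $S=\emptyset$ being trivial. Write $S-j$ for $S\setminus\{j\}$. The $j$-th component of $\Sigma_S^{-1}(t\mathbf 1-\mu_S)$ is $\ell_{j|S-j}(t)/\sigma_{j|S-j}$. Adding the slopes of these components gives

$$q_S=\sum_{j\in S}\frac{b_{j|S-j}}{\sigma_{j|S-j}} .$$

Group the orderings of $S$ by their last element. Using (3.1), the induction hypothesis and $\det\Sigma_S=\sigma_{j|S-j}^2\det\Sigma_{S-j}$, we find

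$$\Lambda(\Theta_S)=\sum_{j\in S}\frac{b_{j|S-j}}{q_S}\,\Lambda(\Theta_{S-j})
=\frac{(\det\Sigma_S)^{1/2}}{q_S}\sum_{j\in S}\frac{b_{j|S-j}}{\sigma_{j|S-j}}=(\det\Sigma_S)^{1/2}.\qquad∎$$

**Theorem 3.5.** *Let $\boldsymbol X$ and $\boldsymbol X^*$ be Gaussian vectors with $M(\boldsymbol X)\overset{d}{=}M(\boldsymbol X^*)$. Then, for every $k\ge1$ and every polynomial $Q$,*

$$\sum_{|S|=k,\ Q_S=Q}\gamma_S\,\Theta_S=\sum_{|S|=k,\ Q^*_S=Q}\gamma^*_S\,\Theta^*_S .\tag{3.2}$$

*Moreover,*

*(i) the sets $\{Q_S:|S|=k\}$ and $\{Q^*_S:|S|=k\}$ are equal for every $k\ge1$;*

*(ii) the two vectors have the same dimension and the same set of univariate marginal distributions; and*

*(iii) $\det\Sigma=\det\Sigma^*$.*

*Proof.* By (3.1), every word of $\Theta_S$ has length $|S|$, and the squares of its letters sum to $Q_S$. Equation (3.2) is therefore the part of the identity $\Psi=\Psi^*$ that involves words of length $k$ with sum of squares $Q$.

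By Lemma 3.4, applying $\Lambda$ to the left-hand side of (3.2) gives $\sum\gamma_S(\det\Sigma_S)^{1/2}$, which is positive exactly when the sum is non-empty. The same holds on the right, and (i) follows.

The dimension is the largest $k$ for which the set in (i) is non-empty, and $Q_{\{i\}}(t)=(t-\mu_i)^2/\sigma_i^2$ determines the law of $X_i$. This proves (ii). For (iii), apply $\Lambda$ to (3.2) with $k=d$ and $Q=Q_V$. ∎

Parts (i) and (ii) concern sets, and make no claim about multiplicities.

### 3.3. Generic identifiability

When each side of (3.2) has a single term, the parameters can be read off from subsets of at most three components.

**Theorem 3.6.** *A Gaussian vector $\boldsymbol X$ is identifiable if either*

*(i) its marginal distributions are pairwise distinct, and so are the polynomials $Q_S$ with $|S|=2$; or*

*(ii) its marginal distributions are all equal, and the numbers $q_S$ with $|S|\in\{2,3\}$ are pairwise distinct.*

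The proof is given in Appendix B. No condition is placed on the competing Gaussian vector. Every bivariate vector satisfies (i) or (ii), so the theorem contains the classical result for $d=2$.

**Corollary 3.7.** *Let $d\ge2$.*

*(i) For Lebesgue-almost every positive definite $d\times d$ matrix $\Sigma$, a vector with law $N(\mu,\Sigma)$ is identifiable for every $\mu\in\mathbb R^d$.*

*(ii) For Lebesgue-almost every $d\times d$ correlation matrix, the corresponding standardised Gaussian vector is identifiable.*

*Proof.* The condition of Theorem 3.6(i) holds for every $\mu$ if the variances are distinct and so are the numbers

$$q_{\{i,j\}}=\frac{\Sigma_{ii}+\Sigma_{jj}-2\Sigma_{ij}}{\Sigma_{ii}\Sigma_{jj}-\Sigma_{ij}^2}.$$

Each of these depends non-trivially on an entry $\Sigma_{ij}$ that occurs in none of the others. The exceptional matrices thus lie in the zero set of a non-zero polynomial.

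For (ii), it suffices to show that the rational function $q_S-q_T$ of the correlations is not identically zero when $S\ne T$ and $|S|,|T|\in\{2,3\}$. At the identity matrix it equals $|S|-|T|$. If $|S|=|T|$, choose a pair contained in $S$ but not in $T$. Making only that correlation non-zero changes $q_S$ and not $q_T$. ∎

## 4. Conclusions

The maximum of a Gaussian vector does not in general determine its law up to permutation, even when the margins are standard normal and the index of the maximum is observed. In the counterexamples a hidden confounder is visible only along its max-weighted path, so a reflection of the network has the same effect on the maximum as a rotation. The dimension, determinant and set of margins are nevertheless always determined, and almost every Gaussian vector is identifiable.

We have not found the smallest dimension in which the maximum fails to identify some Gaussian vector; the results here place it between 3 and 7. The positive results concern the exact distribution of the maximum and give no rate of estimation.

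## Appendix A: Proofs of Section 2

**Proof of Theorem 2.4.** Appending independent standard normal variables preserves equality of the laws of $(J,M)$ and, as in Theorem 2.2, inequivalence. It therefore suffices to construct centred vectors of dimension 14 with all variances equal to 8.

*Construction.* Let $\tilde{\boldsymbol Y}(\cdot)$ be an independent copy of the random function $\boldsymbol Y(\cdot)$ in (2.1). Independently of both, let $W_r,\tilde W_r$ $(r=1,2,3)$ be jointly Gaussian with standard normal margins, with

$$\operatorname{corr}(W_1,\tilde W_1)=\operatorname{corr}(W_2,\tilde W_2)=1/4$$

and all other correlations zero. Define

$$\begin{aligned}
\boldsymbol X&=\big(\boldsymbol Y(W_1,W_2,W_3),\ \tilde{\boldsymbol Y}(\tilde W_1,\tilde W_2,\tilde W_3)\big),\\
\boldsymbol X^*&=\big(\boldsymbol Y(W_1,W_2,W_3),\ \tilde{\boldsymbol Y}(\tilde W_2,\tilde W_1,\tilde W_3)\big).
\end{aligned}$$

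The underlying eighteen variables have a non-singular covariance matrix. As in the proof of Theorem 2.2, each block consists of seven linearly independent forms in its own nine variables. Hence both vectors are non-singular.

Exchanging the pairs $(W_1,\tilde W_1)$ and $(W_2,\tilde W_2)$ shows that

$$\boldsymbol X^*\overset{d}{=}\big(\boldsymbol Y(W_2,W_1,W_3),\ \tilde{\boldsymbol Y}(\tilde W_1,\tilde W_2,\tilde W_3)\big).\tag{A.1}$$

*The laws of $(J,M)$ agree.* Condition on the six weights, so that the two blocks become independent. For $i\le7$, the event $\{J=i,\ M\le t\}$ depends on the second block only through its maximum. By Lemma 2.1 this maximum has the same conditional law for $\boldsymbol X$ and $\boldsymbol X^*$, and the first blocks coincide. The event thus has the same probability for both vectors. For $i\ge8$, use (A.1) and apply the same argument with the blocks interchanged.

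*The vectors are not equivalent.* Every block has covariance matrix

$$B=\begin{pmatrix}
8&4&0&0&4&0&2\\
4&8&4&0&2&4&0\\
0&4&8&4&2&4&0\\
0&0&4&8&0&2&4\\
4&2&2&0&8&3&3\\
0&4&4&2&3&8&3\\
2&0&0&4&3&3&8
\end{pmatrix}.$$

Only the identity permutation preserves $B$. Indeed, rows 5, 6 and 7 are those containing a 3, and their multisets of entries differ, so each of these indices is fixed. Covariances with component 5 then fix indices 1 and 4, and covariances with component 1 fix indices 2 and 3.

All covariances between the blocks are 0 or 1. The blocks are therefore the connected components of the graph that joins two indices when their covariance is at least 2. A permutation taking the law of $\boldsymbol X$ to that of $\boldsymbol X^*$ must consequently be the identity or the exchange $i\leftrightarrow i+7$. Both preserve the law of $\boldsymbol X$. But $\operatorname{cov}(X_1,X_8)=1$ and $\operatorname{cov}(X_1^*,X_8^*)=0$, so no such permutation exists. ∎

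## Appendix B: Proofs of Section 3

**Proof of Lemma 3.2.** The first step is a version of Liouville's theorem that the Gaussian integral is not elementary. The second follows the minimal-relation argument of Deneufchâtel et al. (2011). We give both in full.

Let $\mathcal K$ be the field of quotients of finite sums $\sum_j r_je^{p_j}$, where the $r_j$ and $p_j$ are real polynomials and $p_j(0)=0$. Its elements are meromorphic functions on $\mathbb C$, and it is closed under differentiation.

Each $u_\ell$ is a positive multiple of $e^{p_\ell}$, where $p_\ell=-\{\ell^2-\ell(0)^2\}/2$. Distinct letters give distinct polynomials $p_\ell$, because letters have positive slope. All the $I_w$ are entire.

*Step 1: no non-trivial real linear combination of the $u_\ell$ has an antiderivative in $\mathcal K$.*

Two distinct polynomials that vanish at zero differ by a non-constant polynomial. Factoring out the dominant terms of the numerator and denominator, we can therefore write any non-zero $f\in\mathcal K$ as

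$$f=r\,e^{p}(1+\eta),\qquad \eta(t),\ \eta'(t)=O(e^{-\delta t}),\quad t\to+\infty.\tag{B.1}$$

Here $r\neq0$ is rational, $p$ is a polynomial with $p(0)=0$, and $\delta>0$ may be decreased from line to line.

Suppose that $f\in\mathcal K$ and that $f'$ is a non-trivial combination of the $u_\ell$. Then

$$f'=c\,e^{p_0}\{1+O(e^{-\delta t})\},$$

where $c\ne0$ and $p_0$ is the dominant one of the exponents $p_\ell$, a quadratic with negative leading coefficient. Thus $f$ has a finite limit at $+\infty$, and by subtracting a constant we may take this limit to be zero. L'Hôpital's rule gives $f\sim c\,e^{p_0}/p_0'$, so $p=p_0$ in (B.1).

Differentiating (B.1) now shows that the rational function $r'+p_0'r-c$ is $O(e^{-\delta t})$. It therefore vanishes identically:

$$r'+p_0'\,r=c .$$

If $r$ had a pole of order $m$ in $\mathbb C$, the left-hand side would have a pole of order $m+1$. Hence $r$ is a non-zero polynomial. The left-hand side then has degree at least one, a contradiction.

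*Step 2: the $I_w$ are linearly independent over $\mathcal K$, and hence over $\mathbb R$.*

Suppose that $\sum_wf_wI_w=0$ is a non-trivial finite relation with $f_w\in\mathcal K$. Choose it so that the greatest length $k$ of a word with non-zero coefficient is minimal and, subject to this, so that the number of such words of length $k$ is minimal. Since $I_\emptyset=1$, we have $k\ge1$. After division we may assume that $f_{\ell_0w_0}=1$ for some word $\ell_0w_0$ of length $k$.

Differentiating the relation gives

$$\sum_w\Big(f_w'+\sum_\ell f_{\ell w}\,u_\ell\Big)I_w=0 .$$

For a word $w$ of length $k$ the new coefficient is $f_w'$, which vanishes for $w=\ell_0w_0$. By minimality, all the new coefficients vanish. In particular, the $f_w$ with $w$ of length $k$ are real constants, and the coefficient of $I_{w_0}$ gives

$$-f_{w_0}'=\sum_\ell f_{\ell w_0}\,u_\ell .$$

The right-hand side is a non-trivial real combination of the $u_\ell$, contradicting Step 1. ∎

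**Proof of Theorem 3.3.** For $S\subseteq V$ put

$$G_S(t)=\mathbb P(X_j\le t\text{ for all }j\notin S\mid\boldsymbol X_S=t\mathbf 1).$$

Then $G_\emptyset$ is the distribution function of $M(\boldsymbol X)$, while $G_V=1$ and $G_S(0)=\gamma_S$.

The standardised residuals $\xi_j=\{X_j-\mathbb E(X_j\mid\boldsymbol X_S)\}/\sigma_{j|S}$, $j\notin S$, form a non-singular Gaussian vector independent of $\boldsymbol X_S$. Hence

$$G_S(t)=\mathbb P\{\xi_j\le\ell_{j|S}(t)\text{ for all }j\notin S\}.$$

The $j$-th partial derivative of the distribution function of the residuals at $x$ is

$$\varphi(x_j)\,\mathbb P(\xi_i\le x_i\text{ for all }i\notin S\cup\{j\}\mid\xi_j=x_j).$$

Given $\boldsymbol X_S=t\mathbf 1$, the condition $\xi_j=\ell_{j|S}(t)$ says that $X_j=t$. The chain rule and integration therefore give

$$G_S(t)=\gamma_S+\sum_{j\notin S}\int_0^t b_{j|S}\,\varphi\{\ell_{j|S}(s)\}\,G_{S\cup\{j\}}(s)\,\mathrm ds .\tag{B.2}$$

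Terms with $b_{j|S}=0$ vanish. For the others, the evenness of $\varphi$ gives $b_{j|S}\,\varphi(\ell_{j|S})=\epsilon\,u_{\epsilon\ell_{j|S}}$, where $\epsilon=\operatorname{sign}(b_{j|S})$.

Starting from $S=\emptyset$ and substituting (B.2) into itself until $S=V$, we obtain

$$G_\emptyset=\sum_{S\subseteq V}\gamma_S\sum_{\pi}\varepsilon(\pi)\,I_{w(\pi)}=I_\Psi,$$

where $\pi$ ranges over the orderings of $S$ with $\varepsilon(\pi)\ne0$. The second assertion follows from Lemma 3.2. ∎

**Proof of Theorem 3.6.** Let $\boldsymbol X^*$ be a Gaussian vector with $M(\boldsymbol X^*)\overset{d}{=}M(\boldsymbol X)$. By Theorem 3.5 it has dimension $d$.

Suppose that the $\binom dk$ polynomials $Q_S$ with $|S|=k$ are distinct. By Theorem 3.5(i) the same holds for $\boldsymbol X^*$. Equation (3.2) then gives a bijection $\psi$ of the $k$-element subsets of $V$ such that

$$Q^*_{\psi(S)}=Q_S,\qquad \Theta^*_{\psi(S)}\text{ is a positive multiple of }\Theta_S .\tag{B.3}$$

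We shall also use the formula

$$\ell_{j|\{i\}}=\frac{\ell_j-\rho_{ij}\ell_i}{(1-\rho_{ij}^2)^{1/2}} .\tag{B.4}$$

(i) By Theorem 3.5(ii) we can relabel $\boldsymbol X^*$ so that $\ell_i^*=\ell_i$ for all $i$. These letters are distinct, and so are their squares modulo additive constants.

We first show that a pair $S=\{i,j\}$ can be recovered from $Q_S$ and the words of $\Theta_S$. There are at most two such words, and by Lemma 3.4 there is at least one.

- If there are two words, their first letters are $\ell_i$ and $\ell_j$.
- If there is only one, starting with $\ell_j$ say, then $b_{j|\{i\}}=0$. By (3.1), $Q_S-\ell_i^2$ is then constant, and this property singles out $i$.

The same rule applies to $\boldsymbol X^*$, so (B.3) implies that $\psi(S)=S$ for every pair $S$.

Now name the elements of $S$ so that $b_i\ge b_j$. If no word of $\Theta_S$ starts with $\ell_i$, then $b_{j|\{i\}}=0$. Otherwise $b_{j|\{i\}}$ is the slope of the second letter of that word, multiplied by the sign of its coefficient. Thus (B.3) gives $b^*_{j|\{i\}}=b_{j|\{i\}}$.

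By (B.4), this says that $g(\rho^*_{ij})=g(\rho_{ij})$, where

$$g(\rho)=\frac{b_j-\rho b_i}{(1-\rho^2)^{1/2}},\qquad g'(\rho)=\frac{\rho b_j-b_i}{(1-\rho^2)^{3/2}}<0,\qquad |\rho|<1 .$$

Hence $\rho_{ij}^*=\rho_{ij}$ for all pairs, and the two vectors have the same law.

(ii) By Theorem 3.5(ii), all margins of both vectors are equal. After a common affine transformation we may assume that both vectors are standardised. Then $Q_S(t)=q_St^2$, so (B.3) applies with $k=2$ and $k=3$.

Since $q_{\{i,j\}}=2/(1+\rho_{ij})$, the bijection $\psi$ of pairs preserves correlations. It remains to show that it is induced by a permutation of $V$. For $d\le3$ every bijection of pairs is so induced, so let $d\ge4$. We regard pairs as the edges of the complete graph on $V$.

Let $T=\{i,j,k\}$ and $e=\{i,j\}$. By (3.1) and the hypothesis, $b_{k|e}^2=q_T-q_e\ne0$. By (B.4), $\ell_{j|\{i\}}=\ell_{i|\{j\}}$ has positive slope. The orderings $(i,j,k)$ and $(j,i,k)$ therefore contribute the same word to $\Theta_T$, with the same non-zero sign.

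The squares of the first two letters of this word sum to $Q_e$. The three edges of $T$ thus give three different words, each with non-zero coefficient. By (B.3) these words also occur in $\Theta^*_{\psi(T)}$, so the edges of $\psi(T)$ are the images under $\psi$ of the edges of $T$. As $\psi$ is also a bijection on triples, three edges form a triangle if and only if their images do.

Two distinct edges meet if and only if they lie in a common triangle. The $d-1\ge3$ edges at a vertex $i$ meet pairwise and contain no triangle, so the same is true of their images. These images are therefore the $d-1$ edges at some vertex $\tau(i)$.

The map $\tau$ is injective, and $\psi(\{i,j\})=\{\tau(i),\tau(j)\}$. Hence $\rho^*_{\tau(i)\tau(j)}=\rho_{ij}$ for all $i\neq j$, and the two vectors are equivalent. ∎
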